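# Enhancement of Condensation in a Trapped Bose-Fermi Mixture to All Orders in the Attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Bose-Fermi attraction enhances Bose-Einstein condensation in a harmonic trap, without expanding in its strength. In the semiclassical Hartree-Fock-Bogoliubov-Popov theory, the attraction lowers the thermal depletion at every temperature, and the critical number of bosons decreases monotonically up to the mechanical instability. For either sign of the interaction the response of the fermions favors condensation, which gives an explicit bound on the critical number. We then treat the many-body Hamiltonian in a mean-field limit, with a finite-range attraction of arbitrary strength. Its Gibbs state has a strictly larger condensate fraction and critical temperature than the pure Bose gas.

---

Trapped Bose-Fermi (BF) mixtures such as $^{87}$Rb–$^{40}$K [1] raise the question of how a Fermi cloud affects Bose-Einstein condensation. Their density profiles were first described semiclassically [2], and Albus *et al.* obtained the shift of the critical temperature $T_c$ to first order in the scattering length $a_{bf}$ [3]. Hu and Liu [4] solved the Hartree-Fock-Bogoliubov (HFB)-Popov equations numerically for two sets of atom numbers. They found that attraction raises the condensate fraction and $T_c$ nonlinearly, while repulsion has a weaker effect, and they attributed the enhancement to a tighter effective trap. Later self-consistent studies of collapse and droplets are also numerical [5]. The rigorous results on trapped condensates near $T_c$ that we know of concern a single species. In the Gross-Pitaevskii (GP) limit $T_c$ keeps its ideal value [6]. In a semiclassical mean-field limit, Deuchert and Seiringer [7] proved condensation for repulsive potentials of positive type and bounded curvature, and found the sign of the shift at small coupling. Mathematical work on BF mixtures has addressed dynamics and low-lying spectra [8].

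In this paper we establish the enhancement for arbitrary masses and atom numbers, to all orders in the attraction. Result (A) compares the depletion of the mixture with that of the pure gas in the semiclassical HFB-Popov theory. Result (B) shows in the same theory that the critical point moves monotonically with the attraction, and it identifies an exact asymmetry between attraction and repulsion. Result (C) derives the enhancement from the many-body Gibbs state, without assuming that the two species decouple. It needs neither weak coupling nor an interaction of positive type.

We take traps $V_s=m_s\omega_s^2r^2/2$ for $s=b,f$, and set $\hbar=k_B=1$. The semiclassical form of the equations of Ref. [4] is

$$
\begin{aligned}
n_b&=B(\nu_b), & \nu_b&=\mu_b-V_b-g_{bf}n_f,\\
n_f&=F(\nu_f), & \nu_f&=\mu_f-V_f-g_{bf}n_b,
\end{aligned}\tag{1}
$$

where $\mu_b$ and $\mu_f$ fix the atom numbers $N_b$ and $N_f$. Here $F$ is the density of the uniform ideal Fermi gas. It is the convolution of $(2m_f\nu)_+^{3/2}/6\pi^2$ with a positive kernel, so it is strictly increasing and convex.

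The function $B$ is the Popov density of a uniform Bose gas with coupling $g_{bb}>0$ [9]. Let $B_0$ be the ideal density, and put $n_*=B_0(0)$ and $\nu_*=2g_{bb}n_*$. For $\nu\le\nu_*$ the gas is normal and $B=B_0(\nu-2g_{bb}B)$, so that $0<B'\le 1/2g_{bb}$. For $\nu>\nu_*$ we have $B=n_c+n_T+n_Q$. With $\Delta=g_{bb}n_c$, the thermal and quantum depletions are

$$
n_T=\frac{m_b^{3/2}}{\sqrt2\pi^2}\int_0^\infty\!dE\,\frac{(\sqrt{E^2+\Delta^2}-\Delta)^{1/2}}{e^{E/T}-1},\qquad n_Q=\frac{(m_b\Delta)^{3/2}}{3\pi^2},\tag{2}
$$

and $\Delta$ is the largest root of $\nu=\Delta+2g_{bb}(n_T+n_Q)$. This root increases with $\nu$. Hence $B=(\nu+\Delta)/2g_{bb}$ increases, while $n_T$ decreases. The well-known upward jump of $B$ at $\nu_*$ causes no difficulty below. In the normal phase we set $n_T=B$.

For attraction we write $G=-g_{bf}>0$ and consider solutions in which $n_b$ does not increase with $r$. These include the solution of lowest density, which describes the uncollapsed cloud. Indeed, the right sides of Eq. (1) increase with both densities and decrease with $r$. A solution at one radius is thus a supersolution at every larger radius, where the least fixed point lies below it [10]. For such a solution $\nu_f$, and hence $n_f$, decreases strictly with $r$.

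Our comparisons with the pure gas rest on one inequality. Let $B\ge0$ be any nondecreasing function, and let $W(r)$ be nonincreasing. Put $\nu=\mu-V_b+W$ and $\nu^0=\mu^0-V_b$, and suppose that $B(\nu)$ and $B(\nu^0)$ have the same finite integral. Then every bounded nondecreasing function $q$ satisfies

$$
\int q(\nu)B(\nu)\,d^3r\ \ge\ \int q(\nu^0)B(\nu^0)\,d^3r.\tag{3}
$$

It suffices to prove this when $q$ is a unit step at some $t<\mu^0$. We use $x=V_b$ as coordinate, so that $d^3r\propto\sqrt x\,dx$. The regions $\nu>t$ and $\nu^0>t$ are $x<X$ and $x<X^0=\mu^0-t$. Because $\nu+x$ does not increase, $\nu\ge t+X-x$ for $x<X$, and the reverse holds for $x>X$. If $X\ge X^0$, then $\nu\ge\nu^0$ for $x<X^0$, and Eq. (3) follows. If $X<X^0$, we count the atoms outside instead:

$$
\int_X^\infty\! B(\nu)\sqrt x\,dx\le\int_0^\infty\! B(t-y)\sqrt{X+y}\,dy\le\int_0^\infty\! B(t-y)\sqrt{X^0+y}\,dy .
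$$

The last integral counts the atoms of the pure gas with $\nu^0\le t$. Subtraction from the total gives Eq. (3).

If $B$ is strictly increasing and $W$ strictly decreasing, equality of the atom numbers forces

$$
\nu(0)>\mu^0,\tag{4}
$$

where $\nu(0)$ is the limit as $r\to0$. Both cases above are then strict, so Eq. (3) is strict for every step at $t<\nu(0)$. Taking $W=Gn_f$ gives our first result.

**(A)** *Let $G>0$ and $T>0$, and compare the mixture with the pure gas of the same $N_b$ and $T$. The mixture is condensed whenever the pure gas is condensed or critical. Whenever the mixture is condensed, its thermal depletion $\int n_T$ is strictly smaller. If moreover $g_{bb}n_c(0)\le2T$, its condensate number $\int n_c$ is strictly larger.*

The first claim is Eq. (4). The second is Eq. (3) with $q=1-n_T/B$. For the third we take $q=n_c/B$, continued as a constant above $\nu_b(0)$. Since $1/q=1+g_{bb}(n_T+n_Q)/\Delta$, this function increases as long as $n_Q\le2n_T$.

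By monotonicity it is enough to check this condition at $\Delta=2T$. With $y=E/T$, the integrand of Eq. (2) is the weight $y/(e^y-1)$ times $(\sqrt{y^2+4}+2)^{-1/2}$, which is convex and decreasing in $y^2$. The weight has mass $\zeta(2)$, and its mean of $y^2$ is $6\zeta(4)/\zeta(2)<4$. In units of $(m_bT)^{3/2}/\pi^2$, Jensen's inequality gives $n_T>0.52$, whereas $n_Q<0.95$. This proves (A).

Some restriction in the third claim is necessary. At $T=0$ the ratio $n_Q/B$ increases with $\nu$, and Eq. (3) shows that attraction lowers the condensate number by raising the quantum depletion.

We next consider the transition. As in Refs. [3,9], a critical profile is a solution of Eq. (1) with $\nu_b\le\nu_*$ everywhere and equality at $r=0$. Its boson number is the critical number $N_*$ at the given $T$ and $N_f$. Writing $u=\nu_f(0)$, we call the profile stable if

$$
g_{bf}^2F'(u)<2g_{bb}.\tag{5}
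$$

This is the condition $g_{bf}^2B'F'<1$ for mechanical stability of the normal mixture at the center. Let $\mu_f^0$ be the chemical potential of $N_f$ ideal trapped fermions, and let $D(r)=F(\mu_f^0)-F(\mu_f^0-V_f)$ be the drop of their density from the center.

**(B)** *For either sign of $g_{bf}$, every critical profile satisfies*

$$
N_*\le\int B\big(\nu_*-[V_b-g_{bf}D]_+\big)\,d^3r.\tag{6}
$$

*For attraction, a stable critical profile exists on an interval $0\le G<G_{\max}$ that ends where Eq. (5) becomes an equality. It is unique, and its $N_*$ decreases strictly with $G$ and, for $G>0$, with $N_f$.*

At an ordinary transition, where $\partial N_*/\partial T>0$, this means that $T_c$ rises strictly with $|a_{bf}|$ and with $N_f$.

To prove Eq. (6), we subtract the central values in Eq. (1):

$$
\nu_b=\nu_*-V_b+g_{bf}[F(u)-F(\nu_f)],\qquad \nu_f=u-V_f+g_{bf}(n_*-n_b).\tag{7}
$$

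Here $n_b\le n_*$. For attraction, therefore, $\nu_f\le u-V_f$, and the normalization of the fermions requires $u\ge\mu_f^0$. Convexity of $F$ then gives

$$
n_f(0)-n_f(r)\ge F(u)-F(u-V_f)\ge D(r).\tag{8}
$$

For repulsion each of these inequalities is reversed. In both cases $\nu_b\le\nu_*-V_b+g_{bf}D$, which together with $\nu_b\le\nu_*$ proves Eq. (6).

For the monotonicity, fix $G$ and $u$ satisfying Eq. (5). At each radius Eq. (7) is the fixed-point problem $\nu_f=\Phi(\nu_f)$, where

$$
\Phi(y)=u-V_f-G\Big[n_*-B\big(\nu_*-V_b-G[F(u)-F(y)]\big)\Big].
$$

The function $\Phi$ maps $(-\infty,u]$ into itself, with slope between $0$ and $G^2F'(u)/2g_{bb}<1$. Its fixed point is therefore unique and continuous in the parameters. Furthermore $\partial_u\Phi=1-G^2B'F'(u)>0$, and $\partial_G\Phi<0$ for $r>0$. Thus $\int F(\nu_f)\,d^3r$ increases strictly with $u$, decreases strictly with $G$, and vanishes as $u\to-\infty$. It follows that $N_f$ determines $u$ uniquely and that $u$ increases with $G$ and $N_f$. The solution continues from $G=0$ until Eq. (5) fails, and it does not exist beyond that point.

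Now put $d=u-\nu_f$, so that $d=u-\Phi(u-d)$. The right side is an increasing contraction in $d$, and it increases with $G$. Its derivative with respect to $u$ at fixed $d$ is $G^2B'[F'(u)-F'(u-d)]\ge0$. Hence $d$ increases along the solution. By convexity of $F$,

$$
\nu_b=\nu_*-V_b-G[F(u)-F(u-d)]
$$

decreases strictly at every $r>0$. So does $n_b$, which completes the proof of (B).

The right side of Eq. (6) involves only the ideal Fermi cloud. It is exact to first order in $g_{bf}$, and at lowest order in $g_{bb}$ its expansion gives the shift of Ref. [3]. The inequality shows that the back-reaction on the fermions favors condensation for both signs. According to Eq. (8), it amplifies the compression of the bosons by an attraction and weakens their decompression by a repulsion. This is an exact mechanism for the asymmetry seen in Ref. [4]. The ordering concerns the effective potentials, and we do not claim a general ordering of the two shifts of $T_c$.

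We now turn to the many-body problem, in the scaling of Ref. [7]. There are $N$ bosons at positions $\mathbf r_i$ and $MN$ fermions at positions $\mathbf r_k'$, with $M$ and $T>0$ fixed. Energies and lengths are measured on the scale of the thermal cloud, so that Planck's constant becomes $\varepsilon=N^{-1/3}$. With $h_s=p^2/2m_s+V_s$ and $\mathbf p=-i\varepsilon\nabla$, the Hamiltonian is

$$
H=\sum_ih_{b,i}+\sum_kh_{f,k}+\sum_{i<j}v_N(\mathbf r_i-\mathbf r_j)-\frac1N\sum_{i,k}w(\mathbf r_i-\mathbf r_k').\tag{9}
$$

The attraction $w\ge0$ is any radial, nonincreasing Schwartz function. For the repulsion we allow two regimes.

(a) The potential $v_N\ge0$ is bounded and radial, with $\int v_N\le C\varepsilon^{11/2}$. This includes short-range potentials in the GP scaling, where $Na_{bb}/a_{ho}$ is fixed.

(b) The potential is $v_N=N^{-1}g_{bb}\,\varphi_\ell*\varphi_\ell$, with $\varphi_\ell=\ell^{-3}\varphi(\cdot/\ell)$ and $\varepsilon\ll\ell\ll1$. Here $\varphi\ge0$ is smooth, radial and compactly supported, with unit integral. This repulsion changes the depletion at order one.

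Constants $C$ do not depend on $N$. Let $\Gamma$ be the canonical Gibbs state, $A_N$ its free energy, and $\gamma$ its bosonic one-body density matrix. In case (a) we define $c_N(K)$ as the sum of the $K$ largest eigenvalues of $\gamma/N$. In case (b) it is the fraction of bosons with $|\mathbf p|<1/K$, that is, the weight of the peak in the momentum distribution.

The decoupled theory is described by phase-space distributions $f_b$ and $f_f$ of masses $1$ and $M$, with spatial densities $n_b$ and $n_f$. Writing $dz=d^3r\,d^3p/(2\pi)^3$, we define

$$
\mathcal F=\sum_s\int[h_sf_s-T\sigma_s(f_s)]\,dz-\int n_b\,(w*n_f)+\frac{g_{bb}}2\int n_b^2,\tag{10}
$$

where the last term is absent in case (a). The entropies are $\sigma_b(t)=(1+t)\ln(1+t)-t\ln t$ and $\sigma_f(t)=-t\ln t-(1-t)\ln(1-t)$. The distribution $f_b$ may have a singular part, which carries no entropy. Its mass at $\mathbf p=0$ is the condensate fraction $c$. Let $c_-$ and $c_+$ be the least and greatest values of $c$ among the minimizers. For $w=0$ they equal the fraction $c_0$ of the pure gas.

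**(C)** *As $N\to\infty$, $A_N/N\to\min\mathcal F$, with an error $O(N^{-1/3})$ in case (a). In both cases*

$$
c_-\le\lim_{K\to\infty}\liminf_{N\to\infty}c_N(K)\le\lim_{K\to\infty}\limsup_{N\to\infty}c_N(K)\le c_+.\tag{11}
$$

*For every $w\neq0$ we have $c_->c_0$ whenever the pure gas is condensed or critical. Moreover, $c_->0$ on an interval of temperatures above the critical temperature of the pure gas.*

In case (a), $c_->0$ implies that $\gamma$ has an eigenvalue of order $N$, which is the Penrose-Onsager criterion. The proof has four steps: the minimizers of $\mathcal F$, an upper bound on $A_N$, a lower bound, and the identification of the condensate.

We begin with the minimizers. The quantity $T\sigma_s(t)-h_st/2$ is bounded above by an integrable function of $z$. Hence $\mathcal F\ge\frac12\sum_s\int h_sf_s-C$, and sets of bounded $\mathcal F$ are tight. The $w$ term is weakly continuous. The other terms are convex integral functionals and are weakly lower semicontinuous [11]. Minimizers therefore exist, they form a compact set, and every minimizing sequence approaches that set.

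In case (a), split $f_b=f'+f''$ into a nonnegative function and a nonnegative measure. Replace $f'$ and $f_f$ by their symmetric decreasing rearrangements in $\mathbf r$ at each $\mathbf p$, and move all of $f''$ to $z=0$. Call the resulting pair $f^\sharp$. Rearrangement preserves the kinetic energy and entropy. By the Hardy-Littlewood and Riesz inequalities [12], it does not raise the trap or interaction energies. Thus

$$
\mathcal F[f^\sharp]\le\mathcal F[f]-\int h_bf''+T\int[\sigma_b(f_b)-\sigma_b(f')].\tag{12}
$$

Choosing $f''$ as the singular part shows that a minimizer can be singular only at $z=0$. Since the traps increase strictly, its densities must also be radially nonincreasing. In case (b) we first minimize over momenta at fixed densities, and then reach the latter conclusion by rearranging $n_b$ and $n_f$.

A minimizer is optimal in each species separately. Hence $n_f=F(\mu_f-V_f+w*n_b)$, which decreases strictly with $r$. For $w\ne0$ the function $W=w*n_f$ does so as well. To see this, take points $\mathbf r_1,\mathbf r_2$ on a ray with $r_1<r_2$. Let $\tau$ be the reflection exchanging them, and let $\Pi$ be the half-space containing $\mathbf r_1$. Then

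$$
W(\mathbf r_1)-W(\mathbf r_2)=\int_\Pi[w(\mathbf r_1-\mathbf r)-w(\mathbf r_2-\mathbf r)]\,[n_f(\mathbf r)-n_f(\tau\mathbf r)]\,d^3r>0 .
$$

In case (a) the bosons form an ideal gas in the potential $V_b-W$, so that

$$
c=\left[1-\int\frac{dz}{e^{[h_b+W(0)-W]/T}-1}\right]_+.\tag{13}
$$

The integral is strictly smaller than its value $\zeta(3)(T/\omega_b)^3$ at $W=0$.

In case (b), $n_b=B_H(\mu_b-V_b+W)$. Here $B_H$ is the inverse of $n\mapsto\alpha(n)+g_{bb}n$, and $\alpha(n)\le0$ is the ideal chemical potential. The condensate fraction is $c=\int(n_b-n_*)_+$, and Eqs. (3) and (4) apply with $q=(1-n_*/B_H)_+$.

In both cases, therefore, $c>c_0$ if the pure gas is condensed or critical. By compactness, minimizers at temperatures $T_j\to T$ accumulate at minimizers at $T$. Along such a sequence $W$ converges uniformly, and $c$ converges by dominated convergence. Thus $c_-$ is attained and is lower semicontinuous in $T$. This proves the last two claims of (C).

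For the bounds on $A_N$ we use Gaussian coherent states $|z\rangle$ of width $\sqrt\varepsilon$, as in Refs. [7,13]. They satisfy $N\int|z\rangle\langle z|\,dz=1$. For concave $\sigma\ge0$ with $\sigma(0)=0$, the Berezin-Lieb inequalities [14] state that

$$
\mathrm{Tr}\,\sigma(\gamma)\le N\!\int\!\sigma(\langle z|\gamma|z\rangle)\,dz,\qquad
\mathrm{Tr}\,\sigma\Big(N\!\int\! f|z\rangle\langle z|\,dz\Big)\ge N\!\int\!\sigma(f)\,dz.\tag{14}
$$

They are reversed for convex functions. Smearing by these Gaussians changes the one-body and $w$ energies by $O(\varepsilon N)$.

For the upper bound we take a minimizer, which has $\sup f_f<1$. In case (a) the regular part of $f_b$ is at most $(e^{h_b/T}-1)^{-1}$, so it is square integrable and has a bounded spatial density. In case (b) we cut $f_b$ off at a large height and spread the removed atoms, at unchanged position, over a small ball of momenta. This makes $f_b$ bounded at an arbitrarily small cost in $\mathcal F$.

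Put $\gamma_s=(1+\varepsilon)N\int f_s|z\rangle\langle z|\,dz$. Let $\Omega_s$ be the Fock-space state in which the eigenmodes of $\gamma_s$ are occupied independently, with the eigenvalues as means. We use Bernoulli laws for fermions and geometric laws for bosons, except that the most occupied boson mode takes only the two integers nearest to its mean. Apart from its rank-one condensate term, $\gamma_b$ has squared Hilbert-Schmidt norm at most $CN$. By eigenvalue interlacing, the atom numbers then have variance at most $CN$. By Eq. (14), the entropy of $\Omega_s$ is at least $N\int\sigma_s(f_s)-C\varepsilon N$.

Every occupation obeys $\langle n(n-1)\rangle\le2\langle n\rangle^2$. With $\rho(\mathbf r)=\gamma_b(\mathbf r,\mathbf r)$, the boson repulsion is therefore at most

$$
\frac12\iint v_N(\mathbf r-\mathbf r')\left[\rho(\mathbf r)\rho(\mathbf r')+|\gamma_b(\mathbf r,\mathbf r')|^2\right].
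$$

In case (a) this is bounded by $\|v_N\|_1\|\rho\|_2^2\le C\varepsilon N$, because $\|\rho\|_2^2\le CN^2\varepsilon^{-3/2}$. In case (b) the first term is at most $(1+\varepsilon)^2N(g_{bb}/2)\int n_b^2$. The second is at most $v_N(0)\,\mathrm{Tr}\,\gamma_b^2=o(N)$.

It remains to fix the atom numbers at $N_b=N$ and $N_f=MN$. Decompose $\Omega_s=\sum_nP_n\Omega_{s,n}$ by atom number, and let $a_n$ be the free energy of $\Omega_{s,n}$ without the $w$ term. Comparison with the ideal gas at zero chemical potential gives $a_n\ge-CN$. If $n\ge N_s$, we trace out $n-N_s$ atoms. This does not raise the energy per atom. By strong subadditivity [15] and permutation invariance, it does not lower the entropy per atom. The new free energy is thus at most $(N_s/n)a_n\le a_n+C(n-N_s)$.

The event $n<N_s$ has probability at most $C\varepsilon$, by Chebyshev's inequality. On it we substitute any pure state of energy $O(N)$. The entropy of the distribution $P_n$ is $O(\ln N)$. Altogether the free energy rises by at most $C\varepsilon N$, and the density changes by at most $C\varepsilon N$ in $L^1$. The product of the two resulting states gives

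$$
A_N\le N(\min\mathcal F+\delta_N),\tag{15}
$$

with $\delta_N=C\varepsilon$ in case (a) and $\delta_N=o(1)$ in case (b).

For the lower bound we cannot complete a square, since the BF interaction has no definite sign as a quadratic form. We decorrelate the species instead by measuring a few collective variables of the fermions [16]. First note that $A_N\ge\frac12\langle\sum h_b+\sum h_f\rangle-CN$, by comparison with ideal gases at temperature $2T$. Hence $\langle\sum r_i^2+\sum r_k'^2\rangle\le CN$.

Periodize $w$ with period $L=\varepsilon^{-1/2}$, and truncate its Fourier series at wave number $\Lambda=\varepsilon^{-1/9}$. Rapid decay of $w$ and of its transform gives

$$
\Big|w(\mathbf r-\mathbf r')-\sum_{j=1}^J\lambda_je_j(\mathbf r)e_j(\mathbf r')\Big|\le C\varepsilon(1+r^2+r'^2).\tag{16}
$$

Here the $e_j$ are sines and cosines, $\sum_j|\lambda_j|\le C$, and $J\le C(L\Lambda)^3=C\varepsilon^{-11/6}$. Choose a smooth real function $\chi$ supported in $[-1,1]$, with $\sum_{n\in\mathbb Z}\chi(t-n)^2=1$. For $\xi\in\mathbb Z^J$ define

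$$
Y_j=\frac1N\sum_ke_j(\mathbf r_k'),\qquad\Theta_\xi=\prod_j\chi(Y_j/\varepsilon-\xi_j),\qquad p_\xi\Gamma^\xi=\Theta_\xi\Gamma\Theta_\xi,
$$

with $\Gamma^\xi$ normalized. We have $\sum_\xi\Theta_\xi^2=1$, and at most $(C/\varepsilon)^J$ outcomes occur. The $\Theta_\xi$ act only on the fermions and are symmetric in them. The boson density matrices $\gamma^\xi$ of the states $\Gamma^\xi$ therefore satisfy $\sum_\xi p_\xi\gamma^\xi=\gamma$ exactly.

By the IMS formula [17], the measurement raises the mean energy by

$$
\frac{\varepsilon^2}{2m_f}\Big\langle\sum_\xi|\nabla\Theta_\xi|^2\Big\rangle\le C\,\frac{J\Lambda^2}{N}\le C .
$$

The operators $\Gamma^{1/2}\Theta_\xi^2\Gamma^{1/2}$ sum to $\Gamma$ and have the same nonzero spectra as $p_\xi\Gamma^\xi$. The bound on the entropy of a mixture [15] then gives

$$
S(\Gamma)\le\sum_\xi p_\xi S(\Gamma^\xi)+J\ln(C/\varepsilon),
$$

and the last term is at most $C\varepsilon N$.

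In each $\Gamma^\xi$, every $Y_j$ lies within $2\varepsilon$ of its mean. The truncated interaction $-\sum_j\lambda_jY_j\sum_ie_j(\mathbf r_i)$ thus factorizes with an error $C\varepsilon N$. By Eq. (16) and the moment bound, so does the full interaction, on average over $\xi$.

Let $f^\xi$ be the pair of Husimi functions of $\Gamma^\xi$, so that $f_b^\xi=\langle z|\gamma^\xi|z\rangle$. The entropy is subadditive, and a state of one species has entropy at most $\mathrm{Tr}\,\sigma_s$ of its one-body density matrix. With Eq. (14) this gives $S(\Gamma^\xi)\le N\sum_s\int\sigma_s(f_s^\xi)$. In case (a) we drop $v_N$. In case (b) we use

$$
\sum_{i<j}v_N=\frac{g_{bb}}{2N}\Big\|\sum_i\varphi_\ell(\cdot-\mathbf r_i)\Big\|_2^2-\frac N2v_N(0).
$$

By Jensen's inequality its mean is at least $N(g_{bb}/2)\|\varphi_\ell*n_b^\xi\|_2^2-o(N)$. Collecting these estimates and enlarging $\delta_N$, we obtain

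$$
\sum_\xi p_\xi\,\mathcal F_N[f^\xi]\le\frac{A_N}N+\delta_N\le\min\mathcal F+2\delta_N.\tag{17}
$$

Here $\mathcal F_N=\mathcal F$ in case (a). In case (b), $\mathcal F_N$ has $\varphi_\ell*n_b$ in place of $n_b$ in the last term of Eq. (10). In both cases $\liminf\mathcal F_N[f^N]\ge\mathcal F[f]$ whenever $f^N\to f$ weakly. Together with tightness, this proves the claim about $A_N$. It also shows that the outcomes for which $f^\xi$ lies outside any given neighborhood of the minimizers have total probability tending to zero.

We finally identify the condensate. Let $\theta_K(\mathbf p)$ be continuous cutoffs decreasing to the indicator of $\mathbf p=0$. On the compact set of minimizers, $\int\theta_Kf_b\ge c_-$, and the maximum of $\int\theta_Kf_b$ decreases to $c_+$. The momentum marginal of the Husimi function is the true momentum distribution smeared over $\sqrt\varepsilon$. This proves Eq. (11) in case (b).

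In case (a), put $\bar f=(e^{h_b/2T}-1)^{-1}$, for which $T\sigma_b'(\bar f)=h_b/2$. We apply Eq. (12) with $f''=(f_b^\xi-\bar f)_+$. Concavity of $\sigma_b$ and Eq. (17) give

$$
\sum_\xi p_\xi\int h_b\,(f_b^\xi-\bar f)_+\,dz\le C\varepsilon .
$$

The Husimi function of $\gamma$ therefore has mass at most $C/R+C\eta^2$ in the shell $R\varepsilon<h_b<\eta$. Its mass in $h_b<\eta$ is at least $c_--o(1)$, because the minimizers have an atom at $z=0$. Letting $\eta\to0$ after $N\to\infty$, we find that the operator

$$
Q=N\int_{h_b\le R\varepsilon}|z\rangle\langle z|\,dz
$$

satisfies $\liminf_N\mathrm{Tr}(Q\gamma)/N\ge c_--C/R$. Now $0\le Q\le1$, and $\mathrm{Tr}\,Q=CR^3$ is independent of $N$. Hence $c_N(K)\ge\mathrm{Tr}(Q\gamma)/N$ for $K\ge\mathrm{Tr}\,Q$. Letting $R\to\infty$ proves the lower bound in Eq. (11).

For the upper bound, let $f''$ be the Husimi function of the part of $\gamma^\xi$ belonging to its $K$ largest eigenvalues, and let $f'$ be that of the rest. Then

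$$
\mathrm{Tr}\,\sigma_b(\gamma^\xi)\le K\sigma_b(N)+N\int\sigma_b(f')\,dz .
$$

Equation (17) thus remains true with $\sigma_b(f')$ in place of $\sigma_b(f_b^\xi)$, up to $O(K\ln N/N)$. By Eq. (12), the corresponding pairs $f^\sharp$ approach the minimizers in probability. Each has an atom of mass $\int f''$, so the mean of this mass is at most $c_++o(1)$. The sum of the $K$ largest eigenvalues is a convex function of the operator, and hence $c_N(K)$ is bounded by that mean. This completes the proof of (C).

We now consider how these results apply to experiments. Results (A) and (B) use the contact interactions of Ref. [4], and extend by rescaling to anisotropic traps with common aspect ratios. For degenerate fermions of central Fermi wave number $k_F$, Eq. (5) reads

$$
k_Fa_{bf}^2<4\pi a_{bb}\,\frac{m_bm_f}{(m_b+m_f)^2}.
$$

For the $^{87}$Rb–$^{40}$K values used in Ref. [4], $a_{bb}=99a_0$ and $a_{bf}=-410a_0$, the threshold is $k_F\approx30\ \mu\mathrm m^{-1}$. This is about four times the wave number of an ideal cloud of 2000 fermions in their trap. These two results omit finite-size corrections and the critical fluctuations that enter $T_c$ at second order in the scattering lengths [18].

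Result (C) requires the range of the attraction to be a fixed, though arbitrarily small, fraction of the cloud radius. At zero range the functional (10) is unbounded below, which is the familiar collapse. We have not shown that the minimizer is unique; when it is, Eq. (11) gives the exact limiting condensate fraction. Nor have we shown that the condensate in case (a) occupies only one orbital.

In conclusion, the enhancement of condensation by a BF attraction, previously known to first order and from numerical examples, holds to all orders. In the semiclassical HFB-Popov theory the thermal depletion is reduced at every temperature, and the critical number falls monotonically until the mixture becomes unstable. In the mean-field limit of the many-body problem the decoupling of the two species is exact, and an attraction of any strength strictly raises both the condensate fraction and the critical temperature.

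---

[1] G. Roati, F. Riboli, G. Modugno, and M. Inguscio, Phys. Rev. Lett. **89**, 150403 (2002); G. Modugno *et al.*, Science **297**, 2240 (2002).

[2] M. Amoruso, A. Minguzzi, S. Stringari, M. P. Tosi, and L. Vichi, Eur. Phys. J. D **4**, 261 (1998).

[3] A. P. Albus, S. Giorgini, F. Illuminati, and L. Viverit, J. Phys. B **35**, L511 (2002).

[4] H. Hu and X.-J. Liu, *Thermodynamics of a Trapped Bose-Fermi Mixture*, arXiv:cond-mat/0302570.

[5] X.-J. Liu, M. Modugno, and H. Hu, Phys. Rev. A **68**, 053605 (2003); M. Lewkowicz, M. Brewczyk, M. Gajda, and T. Karpiuk, arXiv:2602.19925.

[6] A. Deuchert, R. Seiringer, and J. Yngvason, Commun. Math. Phys. **368**, 723 (2019).

[7] A. Deuchert and R. Seiringer, J. Funct. Anal. **281**, 109096 (2021). The functional (10) is a two-species version of theirs. For measure-valued minimizers with Coulomb repulsion, see G.-C. Bae and J. Seok, arXiv:2608.26900.

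[8] E. Cárdenas, J. K. Miller, and N. Pavlović, arXiv:2309.04638; E. Cárdenas, J. K. Miller, D. Mitrouskas, and N. Pavlović, arXiv:2502.18678.

[9] A. Griffin, Phys. Rev. B **53**, 9341 (1996); S. Giorgini, L. P. Pitaevskii, and S. Stringari, Phys. Rev. A **54**, R4633 (1996).

[10] A. Tarski, Pacific J. Math. **5**, 285 (1955). An order-preserving map of a complete lattice into itself has a least fixed point.

[11] L. Ambrosio, N. Fusco, and D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems* (Oxford, 2000), Sec. 2.6.

[12] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (AMS, 2001), Theorems 3.4 and 3.7. For nonnegative functions, $\int fg$ and $\int f\,(g*h)$ do not decrease under symmetric decreasing rearrangement.

[13] M. Lewin, P. S. Madsen, and A. Triay, J. Math. Phys. **60**, 091901 (2019).

[14] F. A. Berezin, Math. USSR Izv. **6**, 1117 (1972); E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973).

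[15] A. Wehrl, Rev. Mod. Phys. **50**, 221 (1978). We use $0\le S(\sum p_i\rho_i)-\sum p_iS(\rho_i)\le-\sum p_i\ln p_i$. We also use $S_{k+1}+S_{k-1}\le2S_k$ for the entropies of the $k$-particle marginals of a permutation-invariant state, with $S_0=0$.

[16] Decorrelation by measurement was used for mean-field bounds by F. G. S. L. Brandão and A. W. Harrow, Commun. Math. Phys. **342**, 47 (2016). The counting of coarse-grained outcomes goes back to J. L. Lebowitz and O. Penrose, J. Math. Phys. **7**, 98 (1966).

[17] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987), Theorem 3.2. If $\sum\Theta_\xi^2=1$, then $\sum\Theta_\xi(-\nabla^2)\Theta_\xi=-\nabla^2+\sum|\nabla\Theta_\xi|^2$.

[18] P. Arnold and B. Tomášik, Phys. Rev. A **64**, 053609 (2001).
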